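\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}

\title[Vector-valued Gaussian tail spaces]{Linear growth of the Ornstein--Uhlenbeck operator\\ on vector-valued tail spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Ornstein--Uhlenbeck operator on $\R^n$ and let $p,q\in(1,\infty)$. We prove that the inequality
$$\|Lf\|_{L^p(d\gamma_n;\ell_q)}\geq c\,d\,\|f\|_{L^p(d\gamma_n;\ell_q)}$$
holds for all polynomials $f$ with Hermite frequencies at least $d$, with $c>0$ independent of $n$ and $d$, if and only if $2\leq q\leq p$. The same condition characterizes the Bernstein--Markov inequality for polynomials of degree at most $d$. Both results extend to iterated $\ell_q$-sums. This answers the Gaussian form of a question of Mendel and Naor (2014) for every mixed-norm Lebesgue space with exponents in $(1,\infty)$. The positive results are derived from the sign of the curvature of a K\"ahler metric attached to the norm.
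\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tail spaces on the hypercube and in Gauss space}

Let $X$ be a Banach space and let $\Delta$ be the Laplacian on $\{-1,1\}^n$, which multiplies a Walsh function by its degree. Motivated by the construction of super-expanders, Mendel and Naor \cite{MN} asked whether for every $K$-convex $X$ and every $p\in(1,\infty)$ one has
\begin{equation}\label{cube}
\|\Delta f\|_{L^p(X)}\geq c(p,X)\,d\,\|f\|_{L^p(X)}
\end{equation}
whenever $f:\{-1,1\}^n\to X$ has no Walsh coefficients of degree below $d$. The corresponding decay estimate for $e^{-t\Delta}$ is called the \emph{heat smoothing conjecture}, see also \cite{HMO}. By the central limit theorem, \eqref{cube} implies its analogue for the Ornstein--Uhlenbeck operator $L$ in Gauss space.

Mendel and Naor proved \eqref{cube} with a small power of $d$, and better powers were found by Eskenazis and Ivanisvili \cite{EI2}. The latter authors also proved the scalar Gaussian inequality in dimension one, and for analytic polynomials in every dimension \cite{EI3}. Heilman and Ivanisvili \cite{HI} recently disproved the scalar inequality for $1<p<2$ in both settings. For $p>2$, Cortooms \cite{Cor} obtained it with $d/\log^2d$ in place of $d$.

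The companion question, raised in \cite{EI1}, is whether $\|Lf\|_p\leq C_p\,d\|f\|_p$ for polynomials of degree at most $d$. Kosov \cite{Kos} treated even integers $p$, and the whole range $p\geq2$ is covered by \cite{CCLZ,Iva}. The inequality fails for $1<p<2$, see the account in \cite{HI}.

These recent results concern scalar functions. A scalar inequality in $L^p$ passes to subspaces of $L^p$ by Fubini's theorem, but $\ell_q$ is not such a subspace when $2<q<p$. Here we determine exactly when the two Gaussian inequalities hold for $\ell_q$ and its iterates. In contrast with $K$-convexity, the answer for a fixed space depends on $p$. We do not settle \eqref{cube} on the hypercube itself, where even the scalar case $p>2$ remains open.

\subsection{Definitions and statement of the main results}

All Banach spaces are complex. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and let $L=x\cdot\nabla-\sum_i\partial_{x_i}^2$. The monic Hermite polynomials satisfy $LH_\alpha=|\alpha|H_\alpha$. We write $\Pol^{\geq d}(X)$ and $\Pol^{\leq d}(X)$ for the spaces of finite sums $\sum c_\alpha H_\alpha$ with $c_\alpha\in X$, in which $|\alpha|\geq d$ and $|\alpha|\leq d$, respectively. The norm of $L^p(d\gamma_n;X)$ is denoted by $\|\cdot\|_p$, and $p'=p/(p-1)$.

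\begin{definition*}
Let $T(p,X)$ and $B(p,X)$ be the least constants in $[0,\infty]$ such that
$$d\|f\|_p\leq T(p,X)\|Lf\|_p\qquad\text{and}\qquad\|Lg\|_p\leq B(p,X)\,d\|g\|_p$$
for all $n,d\geq1$, all $f\in\Pol^{\geq d}(X)$ and all $g\in\Pol^{\leq d}(X)$.
\end{definition*}

From now on $k\geq1$, $p,q_1,\dots,q_k\in(1,\infty)$ and
$$X=\ell_{q_1}(\ell_{q_2}(\cdots(\ell_{q_k})\cdots)).$$
Only finite-dimensional subspaces of $X$ matter, so each $\ell_{q_i}$ may be replaced by any infinite-dimensional $L^{q_i}$ space. Our main result is the following classification.

\begin{theorem}\label{main}
Each of the conditions $T(p,X)<\infty$ and $B(p,X)<\infty$ is equivalent to
\begin{equation}\label{order}
p\geq q_1\geq\dots\geq q_k\geq2.
\end{equation}
\end{theorem}

Under \eqref{order} we prove heat smoothing with an explicit rate. The statement applies in particular to scalar functions, for every $p\geq2$.

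\begin{theorem}\label{heat}
Assume \eqref{order}. For all $n,d\geq1$, $u\geq0$ and $f\in\Pol^{\geq d}(X)$,
\begin{equation}\label{eq:heat}
\|e^{-uL}f\|_p\leq\Big(1+\frac2p(e^{2u}-1)\Big)^{-d/2}\|f\|_p\leq e^{-2du/p}\|f\|_p.
\end{equation}
Consequently $T(p,X)\leq p/2$.
\end{theorem}

Put $\|\nabla f\|_p^p=\iint\|\sum_iy_i\partial_{x_i}f(x)\|^p\,d\gamma_n(x)d\gamma_n(y)$. The next corollary gives dimension-free, vector-valued forms of the gradient and Jackson inequalities studied in \cite{EI3}.

\begin{corollary}\label{cor}
Assume \eqref{order}. There is $C=C(p,X)$ such that for all $n,d\geq1$, all $f\in\Pol^{\geq d}(X)$ and all polynomials $g:\R^n\to X^*$,
$$\sqrt d\,\|f\|_p\leq C\|\nabla f\|_p\qquad\text{and}\qquad\inf_{\varphi\in\Pol^{\leq d}(X^*)}\|g-\varphi\|_{p'}\leq\frac{C}{\sqrt d}\|\nabla g\|_{p'}.$$
\end{corollary}

The Bernstein--Markov inequality holds with an absolute constant.

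\begin{theorem}\label{bern}
Assume \eqref{order}. For all $n,d\geq1$, $\zeta\in\C$ and $f\in\Pol^{\leq d}(X)$ we have $\|e^{\zeta L}f\|_p\leq e^{2d|\zeta|}\|f\|_p$. Consequently $B(p,X)\leq2e$.
\end{theorem}

All the negative cases of Theorem~\ref{main} come from one construction on the torus $\T^n=(\R/2\pi\mathbb Z)^n$, which carries its Haar probability measure. In the rest of the paper $\Delta$ is the positive Laplacian of $\T^n$, and $\operatorname{spec}F$ is the set of frequencies of $F$.

\begin{theorem}\label{torus}
Let $1<p<q<\infty$ and $\varepsilon>0$. There are nonconstant $\ell_q$-valued trigonometric polynomials $F_-$ and $F_+$, on tori of suitable dimensions, such that
$$\|\Delta F_-\|_p\leq\varepsilon\min_{\ell\in\operatorname{spec}F_-}|\ell|^2\,\|F_-\|_p,\qquad\|\Delta F_+\|_p\geq\frac1\varepsilon\max_{\ell\in\operatorname{spec}F_+}|\ell|^2\,\|F_+\|_p.$$
\end{theorem}

To prove Theorems~\ref{heat} and~\ref{bern} we deform $\gamma_n$ into measures $\mu_t$ on $\C^n$ and regard a power of the norm as a K\"ahler potential. Condition \eqref{order} makes the curvature nonpositive on $X$ and nonnegative on $X^*$. The first sign shows that $\|f\|_{L^p(\mu_t)}$ is log-convex in $t$. The second, together with H\"ormander's estimate, shows the same for the norm of $f$ as a functional on the holomorphic part of $L^{p'}(\mu_t;X^*)$.

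Several ingredients have precedents. The measures $\mu_t$ belong to Segal--Bargmann theory \cite{DH}, and complex Gaussian rotations were applied to Bernstein--Markov inequalities in \cite{CCLZ}. Log-convexity of dual Bergman norms is the method of Berndtsson and Lempert \cite{Ber,BL}, and Berndtsson and P\u aun \cite{BP} used $L^2$ estimates to reach exponents below $2$. Identity \eqref{bochner} below is in the spirit of Siu's Bochner formula \cite{Siu}. The passage from the torus to Gauss space by dilation, and the use of an iteration in growing dimension, follow \cite{HI}.

\section{Proofs}

\subsection{Complex Gaussian measures and curvature}\label{prelim}

Let $\mathbf x$ have law $\gamma_n$ and let $\mathbf w$ be an independent standard complex Gaussian vector in $\C^n$. For $t\geq0$, let $\mu_t$ be the law of $\mathbf z=\mathbf x+\sqrt{e^t-1}\,\mathbf w$. Thus $\E\mathbf z_i^2=1$ and $\E|\mathbf z_i|^2=e^t$. For $t>0$ its density, also denoted by $\mu_t$, is proportional to $e^{-Q_t}$, where
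$$Q_t(z)=\frac{|\re z|^2}{e^t+1}+\frac{|\operatorname{Im}z|^2}{e^t-1}=A_t|z|^2-B_t\re(z\cdot z),\qquad A_t>B_t>0.$$
The functions $\sigma_1=\partial_t\mu_t/\mu_t$ and $\sigma_2=\partial_t^2\mu_t/\mu_t$ are polynomials in $z,\bar z$ of degrees $2$ and $4$. Write $\partial_i=\partial/\partial z_i$ and let $N=\sum_i(z_i\partial_i-\partial_i^2)$ be the holomorphic form of $L$. Suppose that $\psi$ and its derivatives grow polynomially. Gaussian integration by parts gives $\int z_i\psi\,d\mu_t=\int(\partial_i\psi+e^t\bar\partial_i\psi)\,d\mu_t$. Together with the heat equation this yields
\begin{equation}\label{flat}
\int\psi\sigma_1\,d\mu_t=e^t\int\sum_i\partial_i\bar\partial_i\psi\,d\mu_t=\int N\psi\,d\mu_t=\int\bar N\psi\,d\mu_t.
\end{equation}

A \emph{potential} is a smooth real function $\Phi$, on an open subset of a finite-dimensional complex space, whose complex Hessian $h(v,v')=\sum\Phi_{j\bar l}v_j\bar v'_l$ is positive definite. We abbreviate $h(v)=h(v,v)$, $\partial\Phi\,v=\sum\Phi_jv_j$ and $\partial^2\Phi(v)=\sum\Phi_{jl}v_jv_l$. For $2$-tensors $T,T'$ define the vector $\Gamma T$ and the curvature form $R$ by
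$$h(\Gamma T,v)=\sum\Phi_{jl\bar r}T_{jl}\bar v_r,\qquad R(T,T')=h(\Gamma T,\Gamma T')-\sum\Phi_{jl\bar r\bar s}T_{jl}\overline{T'_{rs}}.$$
For the operator $D=\sum v_j\partial_j+\sum T_{jl}\partial_j\partial_l$ we then have
\begin{equation}\label{DD}
D\bar D\Phi=h(v+\Gamma T)-R(T,T).
\end{equation}
In particular $R(T,T)=-\min_vD\bar D\Phi$, so $R$ does not depend on the choice of holomorphic coordinates.

A norm on $(\C^2)^m$ has \emph{type} $(r_1,\dots,r_k)$ if it is a finite $\ell_{r_1}$-sum of norms of type $(r_2,\dots,r_k)$. The norm of empty type is the Euclidean norm on $\C^2$. We identify $\C^m$ with the vectors $(w_1,\dots,w_m)$ in which the second entry of each $w_j\in\C^2$ vanishes. The second entries will only serve to avoid singularities.

\begin{lemma}\label{curv}
Let $\Phi=\|\cdot\|^{r_0}$, where $r_0>1$ and the norm has type $(r_1,\dots,r_k)$. Then $\Phi$ is a potential on $\Omega=\{w:w_j\neq0\text{ for all }j\}$. We have $R\geq0$ if $r_0\leq\dots\leq r_k\leq2$, and $R\leq0$ if $r_0\geq\dots\geq r_k\geq2$.
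\end{lemma}

\begin{proof}
The function $\Phi$ is built from the potentials $|w_j|^2$, which have $R=0$, by adding potentials in disjoint variables and by taking powers. The exponents are all at most $1$ in the first case and all at least $1$ in the second. Such sums clearly preserve either sign of $R$. It remains to compare $R_\Psi$ with $R_{\Psi^b}$, where $b>0$ and $\Psi>0$ is a potential with $\Psi(\lambda w)=|\lambda|^{2a}\Psi(w)$, $a>0$.

Fix $w_0$ and normalize $\Psi(w_0)=1$. Write $w=\lambda(w_0+y)$, with $y$ in a hyperplane transversal to $w_0$, and put $\zeta=\lambda^a$. Then $\Psi=|\zeta|^2e^{K(y)}$. Absorb the holomorphic Taylor terms of $K$ up to order four into $\zeta$. A holomorphic change of $y$ then normalizes the term of bidegree $(1,1)$ and removes those of bidegrees $(2,1)$ and $(3,1)$. So we may assume $K=|y|^2+K_{22}(y)+O(|y|^5)$, with $K_{22}$ of bidegree $(2,2)$. In the coordinates $\xi=\zeta^b$ and $\eta=\xi y$,
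$$\Psi^b=|\xi|^2+b|\eta|^2+bK_{22}(\eta)+\tfrac12b^2|\eta|^4$$
up to terms of order five at $(1,0)$. Hence $\Psi^b$ is a potential, and $\Gamma=0$ at this point. Since $d\eta=dy$ there, the $\eta$-components $T_{jl}$ of a tensor do not depend on $b$. With $D=\sum T_{jl}\partial_{\eta_j}\partial_{\eta_l}$ we obtain
$$R_{\Psi^b}(T,T)=bR_\Psi(T,T)+\tfrac12b(1-b)D\bar D|\eta|^4.$$
Finally, $D\bar D|\eta|^4=\sum_{j,l}|D(\eta_j\eta_l)|^2\geq0$.
\end{proof}

For a polynomial $g:\C^n\to\C^m$ and $\varepsilon>0$, let $g^\varepsilon=((g_j,\varepsilon))_{j\leq m}$. We call $G=g^\varepsilon$ a \emph{regular polynomial}. All derivatives of $\Phi$ grow polynomially along $G$. For holomorphic maps $G,H$ put
$$\mathcal Q_t(G,H)=\int\big(h(H)+2\sigma_1\re(\partial\Phi\,H)+\sigma_2\Phi\big)\,d\mu_t.$$
Here and below, $\Phi$ and its derivatives are evaluated at $G$ unless indicated otherwise.

Let $G$ be regular and put $T=\sum_i\partial_iG\otimes\partial_iG$, so that $N(\Phi\circ G)=\partial\Phi\,NG-\sum\Phi_{jl}T_{jl}$. Suppose that $H$ is entire and lies in $L^2((1+|z|)^{-C}\mu_t)$ for some $C$. By \eqref{flat}, the last two terms of $\mathcal Q_t$ may be replaced by $2\re\sum_jH_j\bar N(\Phi_j\circ G)$ and $N\bar N(\Phi\circ G)$. A cutoff justifies the first replacement, since $\bar N$ does not differentiate $H$. Now \eqref{DD} gives
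\begin{equation}\label{bochner}
\mathcal Q_t(G,H)=\int\big(h(H+NG-\Gamma T)-R(T,T)\big)\,d\mu_t.
\end{equation}

\subsection{Proof of Theorem~\ref{heat}}

By truncating coordinates we may assume that $X=\C^m$ with a norm of type $(q_1,\dots,q_k)$. In this section $\Phi=\|\cdot\|^{p'}$ for the dual norm, which has type $(q_1',\dots,q_k')$. Thus $R\geq0$ by Lemma~\ref{curv}. Put $a=p'/2$ and $\kappa=1/a-1=1-2/p$.

\begin{lemma}\label{point}
At every $w\in\Omega$ and for every $v$,
\begin{gather}
|\partial^2\Phi(v)|\leq\kappa h(v),\qquad|\partial\Phi\,v|^2\leq\Phi(w)h(v),\qquad\Phi(v)\leq C\Phi(w)^{1-a}h(v)^a,\label{p1}\\
0\leq\Phi(w+v)-\Phi(w)-2\re(\partial\Phi\,v)\leq h(v)/a.\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\Phi=\phi(|w_1|^2,\dots,|w_m|^2)$ and $\psi(s)=\phi(e^{s_1},\dots,e^{s_m})$. Since $p'\leq q_i'\leq2$, the functions $\phi^{1/a}$ and $\phi$ are concave, while $\phi(t_1^{1/a},\dots,t_m^{1/a})$ is convex. With $\psi_j=\partial\psi/\partial s_j$ and $\mathsf D=\operatorname{diag}(\psi_j)$, this gives $a\mathsf D\leq\psi''\leq\mathsf D$. Also $\sum\psi_j=a\Phi$. Put $x_j=\langle v_j,w_j\rangle/|w_j|^2$ and $y_j=|v_j|^2/|w_j|^2-|x_j|^2\geq0$. Then
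$$\partial\Phi\,v=\sum\psi_jx_j,\qquad\partial^2\Phi(v)=x^{\mathsf T}(\psi''-\mathsf D)x,\qquad h(v)=x^*\psi''x+\sum\psi_jy_j.$$
Hence $h(v)\geq aW$, where $W=\sum\psi_j|v_j|^2/|w_j|^2$, and the first two bounds in \eqref{p1} follow. The tangent plane inequality for $\phi^{1/a}$ gives $\Phi(v)^{1/a}\leq\Phi(w)^{1/a-1}W/a$, which is the third. The tangent plane inequality for $\phi$ bounds the middle term of \eqref{p2} by $W$.
\end{proof}

We use the following case of the H\"ormander--Demailly theorem \cite[Th\'eor\`eme~4.1]{Dem}. Let $\mathsf g$ be a smooth Hermitian metric on a trivial vector bundle over $\C^n$. Suppose that its Nakano form
$$\Theta(u_1,\dots,u_n)=\mathsf g\Big(\sum_i\mathsf g^{-1}(\partial_i\mathsf g)u_i\Big)-\sum_{i,j}(\partial_i\bar\partial_j\mathsf g)(u_i,u_j)$$
is positive definite everywhere. If a smooth section $v$ satisfies $|\sum_i\mathsf g(\bar\partial_iv,u_i)|^2\leq\omega(z)\Theta(u)$ for all $z$ and $u$, with $\omega$ integrable, then there is an entire $v_0$ with $\int\mathsf g(v-v_0)\leq\int\omega$. Both integrals are with respect to Lebesgue measure.

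\begin{lemma}\label{horm}
Let $t>0$ and let $G:\C^n\to\C^m$ be entire, with no identically zero component. Assume $\int(1+|z|^4)\Phi(G)\,d\mu_t<\infty$. Then there is an entire $H:\C^n\to\C^m$ with $\int h(H)\,d\mu_t<\infty$ and $\mathcal Q_t(G,H)\leq0$.
\end{lemma}

\begin{proof}
We first prove the conclusion for a regular polynomial $G$, allowing $H$ to take values in $(\C^2)^m$. Take $\mathsf g=\mu_t\,h$, with $h$ evaluated at $G(z)$, and put $T_u=\sum_i\partial_iG\otimes u_i$. By the chain rule,
$$\Theta(u)=\mu_t\Big(R(T_u,T_u)+A_t\sum_ih(u_i)\Big).$$
Let $v=\Gamma T$. Applying $\bar\partial_i$ to the definition of $\Gamma T$ gives $\sum_ih(\bar\partial_iv,u_i)=-R(T,T_u)$. By the Cauchy--Schwarz inequality for $R\geq0$, we may take $\omega=\mu_tR(T,T)$. Put $H=v_0-NG$. Since $v$ and $NG$ grow polynomially, $\int h(H)\,d\mu_t<\infty$. By \eqref{p1}, $H$ is admissible in \eqref{bochner}, which gives $\mathcal Q_t(G,H)\leq0$.

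Now let $G$ be as in the statement. We claim that it is a limit of polynomials in $L^{p'}((1+|z|^4)\mu_t)$. The dilates $G(r\,\cdot)$ converge to $G$ as $r\uparrow1$, because they converge pointwise and their norms converge. The sub-mean value inequality gives $\Phi(G)\leq C(1+|z|)^Ce^{Q_t}$. Hence $r\mapsto G(r\,\cdot)$ is holomorphic, with values in that space, on the set of $r\in\C$ such that $Q_t(rz)<Q_t(z)$ for all $z\neq0$. This set is open and convex, and it contains $[0,1)$. The Taylor coefficients at $r=0$ are polynomials, so the claim follows.

Choose regular polynomials $G^\nu\to G$ in the same norm, and let $H^\nu$ be given by the first paragraph. The inequality $\mathcal Q_t(G^\nu,H^\nu)\leq0$ and \eqref{p1} bound $\int h_{G^\nu}(H^\nu)\,d\mu_t$, and then $\int\Phi(H^\nu)\,d\mu_t$, uniformly in $\nu$. A subsequence of $H^\nu$ therefore converges locally uniformly to an entire $H$. We have $G(z)\in\Omega$ almost everywhere, and the functions $(1+|z|^4)\Phi(G^\nu)$ are uniformly integrable. So the last two terms of $\mathcal Q_t$ converge, by \eqref{p1} and Vitali's theorem. Fatou's lemma applies to the first term, and $\mathcal Q_t(G,H)\leq0$. Finally, deleting the second entries of $H$ does not increase $h(H)$ and does not change $\partial\Phi\,H$.
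\end{proof}

Fix a nonzero polynomial $f:\R^n\to X$. Let $\mathcal A_t$ be the space of entire functions in $L^{p'}(\mu_t;X^*)$. Using the bilinear pairing, define
$$\Lambda(G)=\int_{\R^n}\langle f,G\rangle\,d\gamma_n,\qquad S(t)=\|\Lambda\|_{\mathcal A_t^*}.$$
By the mean value property, $G(\mathbf x)=\E[G(\mathbf z)\mid\mathbf x]$. Hence $0<S(t)\leq\|f\|_p$.

\begin{lemma}\label{convex}
The function $\log S$ is convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1: semiconvexity.} Let $\mathcal F$ be the space of entire functions in $L^{p'}(e^{-|z|^2};X^*)$. For a suitable smooth $\alpha_t>0$, the formula
$$V_tK(z)=\alpha_tK(\sqrt{A_t}\,z)\exp(-B_t\,z\cdot z/p')$$
defines an isometry of $\mathcal F$ onto $\mathcal A_t$. Put $K_\theta(z)=K(e^{i\theta}z)$. Let $\|K\|_{\mathcal F}\leq1$ and $x\in\R^n$. By Cauchy's estimates, $V_tK_\theta(x)$ and its first two derivatives in $(t,\theta)$ are bounded by $C(1+|x|)^Ce^{Q_t(x)/p'}$, locally uniformly in $t$. Since $Q_t(x)/p'\leq|x|^2/(2p')$ and $p'>1$, the functions $(t,\theta)\mapsto\Lambda(V_tK_\theta)$ are locally bounded in $C^2$, uniformly in $K$. Thus $S=\sup_K\re\Lambda(V_tK)$ is locally semiconvex, and so is $\log S$. It is therefore enough to prove $(\log S)''(t)\geq0$ at each point where $\log S$ has a second order Taylor expansion.

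Fix such a $t$. By reflexivity there is $G=V_tK$ of norm one with $\Lambda(G)=S(t)$. We discard the coordinates in which $G$ vanishes identically. Differentiating the norm at the maximizer gives
\begin{equation}\label{EL}
2\int\partial\Phi\,H\,d\mu_t=p'\Lambda(H)/S(t)\qquad(H\in\mathcal A_t).
\end{equation}

\emph{Step 2: moments of the maximizer.} By Step 1 and maximality, $\re\Lambda(V_tK_\theta)\geq S(t)(1-C\theta^2)$. So $\|(K+K_\theta)/2\|_{\mathcal F}\geq1-C\theta^2$, and
$$\int\Big(\Phi(K)+\Phi(K_\theta)-2\Phi\Big(\frac{K+K_\theta}2\Big)\Big)e^{-|z|^2}\leq C\theta^2.$$
The integrand is nonnegative. The real Hessian $\Phi''(v)=2h(v)+2\re\partial^2\Phi(v)$ is at least $2(1-\kappa)h(v)$. Letting $\theta\to0$ and using Fatou's lemma, we get
\begin{equation}\label{euler}
\int h_K(z\cdot\partial K)\,e^{-|z|^2}<\infty.
\end{equation}
In particular $z\cdot\partial K\in\mathcal F$, by \eqref{p1}.

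Let $U(s)$ be the mean of $\Phi(K)$ on the sphere $|z|=e^s$. For almost every unit vector $z_0$, the function $\zeta\mapsto\Phi(K(e^\zeta z_0))$ is continuous, subharmonic, and smooth off a discrete set. Its Laplacian has no atoms. Hence $U''(s)$ is, as a distribution, four times the spherical mean of $h_K(z\cdot\partial K)$. The weight $\varrho(s)=\exp(2ns-e^{2s})$ satisfies $\int_s^\infty(s'-s)e^{4s'}\varrho(s')\,ds'\leq C\varrho(s)$ for $s\geq0$. Taylor's formula and \eqref{euler} now give $\int_0^\infty e^{4s}U(s)\varrho(s)\,ds<\infty$. Thus $G$ satisfies the hypothesis of Lemma~\ref{horm}.

\emph{Step 3: the first derivative.} Since $2p'\leq4$, Step 2 shows that $\dot G=\partial_tV_tK$ belongs to $\mathcal A_t$. The inequality $S(t')\geq\re\Lambda(V_{t'}K)$ is an equality at $t'=t$, so $S'(t)=\re\Lambda(\dot G)$. The densities $\Phi(V_{t'}K)\mu_{t'}$ are dilates of one another. Their derivative at $t'=t$ is $(2\re(\partial\Phi\,\dot G)+\sigma_1\Phi)\mu_t$. It is an integrable multiple of $\operatorname{div}(z\,\Phi\mu_t)$, and so its integral is zero. By \eqref{EL},
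\begin{equation}\label{first}
(\log S)'(t)=-\frac1{p'}\int\sigma_1\Phi\,d\mu_t.
\end{equation}

\emph{Step 4: the second derivative.} Take $H$ from Lemma~\ref{horm}. It lies in $\mathcal A_t$ by \eqref{p1}. Put $\beta=\Lambda(H)/S(t)$ and $I=\int\Phi''(iH)\,d\mu_t$. By \eqref{p2} and dominated convergence, we may expand the inequality $|1+ir\beta|^{p'}\leq\int\Phi(G+irH)\,d\mu_t$ to second order in $r\in\R$. Taking logarithms and using $\log x\leq x-1$ gives $I\geq p'\re(\beta^2)$.

For small $r<0$, the ratio $\mu_{t+2r}/\mu_t$ and its first two derivatives in $r$ are bounded by $C$, $C(1+|z|^2)$ and $C(1+|z|^4)$, respectively. We use dominated convergence again, together with $\Phi''(H)+\Phi''(iH)=4h(H)$, to obtain
$$\int\Phi(G+rH)\,d\mu_{t+2r}=1+r\Big(p'\re\beta+2\int\sigma_1\Phi\,d\mu_t\Big)+r^2\Big(2\mathcal Q_t(G,H)-\frac I2\Big)+o(r^2).$$
The coefficient of $r^2$ is at most $-p'\re(\beta^2)/2$. On the other hand,
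$$\log|\Lambda(G+rH)|=\log S(t)+r\re\beta-\tfrac12r^2\re(\beta^2)+o(r^2).$$
Testing $S(t+2r)$ on $G+rH$ and using \eqref{first}, we find
$$\log S(t+2r)\geq\log S(t)+2r(\log S)'(t)+o(r^2)\qquad(r\uparrow0).$$
Hence $(\log S)''(t)\geq0$.
\end{proof}

The last lemma is a form of complex hypercontractivity, compare \cite{Jan}.

\begin{lemma}\label{hyper}
Let $u\geq0$ and $e^t=\kappa+(1-\kappa)e^{2u}$. Every polynomial $g:\R^n\to X^*$ satisfies $\|e^{-uL}g\|_{L^{p'}(\mu_t)}\leq\|g\|_{p'}$.
\end{lemma}

\begin{proof}
Let $G=e^{-uN}g^\varepsilon$, which is regular, and let $\rho=e^t$, so that $\rho'=2(\rho-\kappa)$. Put $E=\int\sum_ih(\partial_iG)\,d\mu_t$. By \eqref{flat},
$$\int\partial\Phi\,NG\,d\mu_t=\rho E+\int\sum_i\partial^2\Phi(\partial_iG)\,d\mu_t.$$
By \eqref{p1} the real part is at least $(\rho-\kappa)E$. Therefore
$$\frac d{du}\int\Phi(G)\,d\mu_t\leq\rho'E-2(\rho-\kappa)E=0.$$
Integrate in $u$ and let $\varepsilon\to0$.
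\end{proof}

To finish, let $f=\sum c_\alpha H_\alpha\in\Pol^{\geq d}(X)$. For $G\in\mathcal A_t$,
$$\E[H_\alpha(\mathbf x)G(\mathbf x)]=\E[\partial^\alpha G(\mathbf x)]=(e^t-1)^{-|\alpha|/2}\,\E[\bar{\mathbf w}^\alpha G(\mathbf z)].$$
So the convex function $\log S(t)+dt/2$ is bounded above as $t\to\infty$. It is therefore nonincreasing, and $S(t)\leq e^{-dt/2}\|f\|_p$ for all $t>0$. With $t$ as in Lemma~\ref{hyper}, every polynomial $g$ satisfies
$$\Big|\int\langle e^{-uL}f,g\rangle\,d\gamma_n\Big|=|\Lambda(e^{-uL}g)|\leq e^{-dt/2}\|f\|_p\|g\|_{p'}.$$
This is the first inequality in \eqref{eq:heat}. The second follows from convexity of the exponential. Since $f=\int_0^\infty e^{-uL}Lf\,du$, we also get $T(p,X)\leq p/2$.\hfill$\Box$

\subsection{Proof of Corollary~\ref{cor}}

Integrating \eqref{eq:heat} against $du/\sqrt{\pi u}$ gives
$$\|L^{-1/2}f\|_p\leq\sqrt{p/(2d)}\,\|f\|_p\qquad(f\in\Pol^{\geq d}(X)).$$
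Pisier \cite{Pis} proved that $\|L^{1/2}\cdot\|_r$ and $\|\nabla\cdot\|_r$ are equivalent, uniformly in $n$, for $1<r<\infty$ and functions with values in a UMD space. Both $X$ and $X^*$ are UMD, and the first claim follows.

For fixed $n$ the Hermite projection onto $\Pol^{\leq d}(X)$ is bounded, and polynomials are dense in $L^p(d\gamma_n;X)$. Hence $\Pol^{\geq d+1}(X)$ is dense in the annihilator of $\Pol^{\leq d}(X^*)$. As in \cite{EI3}, the second claim now follows from the Hahn--Banach theorem and the identity $\int\langle f,g\rangle\,d\gamma_n=\int\langle L^{-1/2}f,L^{1/2}g\rangle\,d\gamma_n$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{bern}}

Again assume $X=\C^m$. Take $\Phi=\|\cdot\|^p$ for the norm of type $(q_1,\dots,q_k)$, so that $R\leq0$. Let $G=f^\varepsilon$ and $U(t)=\int\Phi(G)\,d\mu_t$. By homogeneity and \eqref{bochner},
$$b^2U+2bU'+U''=\mathcal Q_t\big(G,\tfrac{2b}pG\big)\geq0\qquad(b\in\R).$$
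Thus $\log U$ is convex. Since $U(t)=O(e^{pdt/2})$, it follows that $U(t)\leq e^{pdt/2}U(0)$. Letting $\varepsilon\to0$ gives $\|f\|_{L^p(\mu_t)}\leq e^{dt/2}\|f\|_p$.

Let $\mathbf y$ be an independent copy of $\mathbf x$. Mehler's formula reads
$$e^{\zeta L}f(\mathbf x)=\E\big[f(e^\zeta\mathbf x+\sqrt{1-e^{2\zeta}}\,\mathbf y)\mid\mathbf x\big].$$
The argument of $f$ has law $\mu_t$, where $e^t=|e^{2\zeta}|+|1-e^{2\zeta}|\leq2e^{2|\zeta|}-1\leq e^{4|\zeta|}$. This proves the first claim. Cauchy's estimate on the circle $|\zeta|=1/(2d)$ gives the second.\hfill$\Box$

\subsection{Proof of Theorem~\ref{torus}}

The construction rests on one fact. When $p<q$, the $L^p(\ell_q)$ norm of two bumps in different coordinates drops as they move onto each other.

Let $a\geq0$ be a smooth function on $\T$ which is positive exactly on $(-1,1)$, with $2\int a^p=1$. Define $u(y)=(a(y),a(y+\pi))\in\ell_q^2$ and index its components by $s=1,-1$. Then $d\nu=\|u(y)\|^p\,dy$ is a probability measure. The tensor power $u^{\otimes M}$ is a function on $\T^M$ with components indexed by $s\in\{-1,1\}^M$. Note that the $L^p(\ell_q)$ norm is multiplicative on tensor products.

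\begin{lemma}\label{shift}
There are $c_0,C_0>0$ with the following property. For every $v\in\R$ there are trigonometric polynomials $W_M$ with $\|W_M-u^{\otimes M}\|_p\to0$, such that every frequency $\ell$ of the component $s$ of $W_M$ satisfies
\begin{equation}\label{freq}
\frac1M\sum_{j=1}^M(vs_j\ell_j+\ell_j^2)\leq C_0-c_0|v|.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_v$ act on the component $s$ as the Fourier multiplier $vs\ell+\ell^2$. Then $P_vu=\xi_vu$ for a scalar function $\xi_v\in L^p(\nu)$. Since $\int a^{p-1}a'=0$, its mean
$$\lambda=\int\xi_v\,d\nu=-2\int a^{p-1}a''\geq0$$
does not depend on $v$. We claim that for each $\tau\in\R$,
\begin{equation}\label{lln}
\big\|(e^{i\tau P_v/M}u)^{\otimes M}-e^{i\tau\lambda}u^{\otimes M}\big\|_p\longrightarrow0.
\end{equation}
Indeed, $e^{i\tau P_v/M}u=(1+i\tau\xi_v/M)u+O(M^{-2})$, and the remainders contribute $O(1/M)$ to the tensor power. By the law of large numbers, $\prod_j(1+i\tau\xi_v(y_j)/M)$ tends to $e^{i\tau\lambda}$ in probability. Its $L^p(\nu^{\otimes M})$ norm is $(1+o(1/M))^M\to1$, so it converges in $L^p$.

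Let $b_\tau=e^{i\tau\Delta}a$ and $\mathsf n(\tau)=\|e^{i\tau P_v}u\|_p$. Then
$$\mathsf n(\tau)^p=\int\big(|b_\tau(y+v\tau)|^q+|b_\tau(y+\pi-v\tau)|^q\big)^{p/q}dy\leq2\int|b_\tau|^p.$$
The functions $b_\tau$ are uniformly bounded, $b_\tau-a=O(\tau)$ and $\re(b_\tau-a)=O(\tau^2)$. With $r=\min(p,2)$ we get $\log\mathsf n(\tau)\leq C|\tau|^r/(1+|\tau|^r)$, uniformly in $v$. If $|v|$ is large and $v\tau$ is close to $\pm\pi/2$, then $\mathsf n(\tau)^p$ is close to $2^{p/q-1}<1$. Hence there is a fixed nonzero, even, smooth $\chi\geq0$, supported near $\pm\pi/2$, such that
$$w(\tau):=\chi(v\tau)-\frac{C|\tau|^r}{1+|\tau|^r}\leq-\log\mathsf n(\tau)$$
for large $|v|$. For the remaining bounded range of $v$ we omit the term $\chi(v\tau)$.

Let $O$ be the bounded outer function in the upper half-plane with $|O|=e^w$ on $\R$ and $O(0)=1$. Since $w'$ is H\"older continuous, $O$ is differentiable at $0$, and $O'(0)=i\beta$ with
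$$\beta=-\frac1\pi\int_\R\frac{w(\tau)}{\tau^2}\,d\tau\leq C-c_0|v|.$$
Choose a Schwartz function $\varphi$ with integral $1$ and spectrum in $(-1,1)$. Put
$$W_M=\int_\R O(\tau/M)^M\,(e^{i\tau P_v/M}u)^{\otimes M}\,e^{-i\tau(\lambda+\beta)}\varphi(\tau)\,d\tau.$$
The integrand has norm at most $|\varphi(\tau)|$. So $\|W_M-u^{\otimes M}\|_p\to0$, by \eqref{lln} and dominated convergence. The Fourier coefficient of $W_M$ at $(s,\ell)$ is a multiple of $\int O(\tau/M)^Me^{i\tau x}\varphi(\tau)\,d\tau$, where $x+\lambda+\beta$ is the left side of \eqref{freq}. For $x>1$ this integrand lies in the Hardy space $H^1$, and its integral vanishes. This proves \eqref{freq}, which allows only finitely many frequencies.
\end{proof}

For an even function $D$ on $\R$ and numbers $E\in\R$, $\theta\geq0$, let $\mathsf A(D,E,\theta)$ be the following statement. For every $\delta>0$ there are $n$ and a trigonometric polynomial $F:\T^n\to\ell_q$ such that
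$$\|(\Delta/n-\theta)F\|_p<\delta\|F\|_p\qquad\text{and}\qquad\frac1n\sum_{i=1}^nD(\ell_i)\leq E\quad(\ell\in\operatorname{spec}F).$$
For $b\geq0$ put $D_b^+(x)=\max(|x|-b,0)^2$ and $D_b^-(x)=-(|x|+b)^2$. Let $C_1=C_0+c_0^2$.

\begin{lemma}\label{step}
For either sign, $\mathsf A(D^\pm_{b+c_0},E,\theta)$ implies $\mathsf A(D_b^\pm,E+C_1,\theta+\lambda)$.
\end{lemma}

\begin{proof}
Let $F$ be given by the hypothesis for a small $\delta$, with $\|F\|_p=1$. For $l\in\mathbb Z$, let $u_l$ be obtained from $u$ by multiplying the component $s$ by $e^{isly}$. On $\T^{nM}$ define
$$F_M=\sum_\ell\widehat F(\ell)\otimes u_{\ell_1}^{\otimes M}\otimes\dots\otimes u_{\ell_n}^{\otimes M}.$$
At each $y$, at most one component $s(y)$ of $u$ is nonzero. Hence
$$\|F_M(y)\|=\|F(\vartheta_1,\dots,\vartheta_n)\|\prod_{i,j}\|u(y_{ij})\|,\qquad\vartheta_i=\sum_{j=1}^Ms(y_{ij})y_{ij}.$$
Under $\nu^{\otimes nM}$, the $\vartheta_i$ are independent sums of independent, identically distributed variables with a density. They become uniform on $\T$, so $\|F_M\|_p\to1$. The same argument applies with $(\Delta/n-\theta)F$ in place of $F$. Moreover $\Delta u_l=(l^2+\xi_{2l})u_l$. Writing $\Delta_M=\Delta/(nM)$ and $\theta'=\theta+\lambda$, we get from the law of large numbers in $L^p$ that
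$$\|(\Delta_M-\theta')F_M\|_p\longrightarrow\|(\Delta/n-\theta)F\|_p<\delta.$$

For each $l$ there is $v=v(l)$ such that
$$D_b^\pm(l+x)\leq D_b^\pm(l)+vx+x^2\quad(x\in\R),\qquad D_b^\pm(l)-c_0|v|\leq D^\pm_{b+c_0}(l)+c_0^2.$$
Indeed, take the derivative of $D_b^\pm$ at $l$, or $v=2b$ for $D_b^-$ at $l=0$. Apply Lemma~\ref{shift} with this $v$, and multiply the component $s$ of $W_M$ by $e^{il\sum s_jy_j}$. This multiplication is an isometry, so the result approximates $u_l^{\otimes M}$. Its frequencies are $\ell_j'=\ell_j+s_jl$, with $\ell$ as in \eqref{freq}. Since $|\ell_j'|=|l+s_j\ell_j|$, they satisfy
$$\frac1M\sum_jD_b^\pm(\ell_j')\leq D_{b+c_0}^\pm(l)+C_1.$$
Substituting these approximants in the finite sum defining $F_M$ gives $F_M'$, which has the required spectrum and satisfies $\|F_M'-F_M\|_p\to0$.

Finally let $F_M''=(1+\Delta_M)^{-1}F_M'$, which has the same spectrum. The resolvent is a contraction, and
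$$(\Delta_M-\theta')(1+\Delta_M)^{-1}=1-(1+\theta')(1+\Delta_M)^{-1}.$$
Thus $\|(\Delta_M-\theta')F_M''\|_p\leq\delta+o(1)$ and $(1+\theta')\|F_M''\|_p\geq1-\delta-o(1)$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

Let $J$ be a large integer and $l=\lfloor c_0J\rfloor$. A constant function shows $\mathsf A(D^-_{c_0J},-c_0^2J^2,0)$, and the character $e^{ily}$ shows $\mathsf A(D^+_{c_0J},0,l^2)$. Apply Lemma~\ref{step} $J$ times and take $\delta=1$. Since $D_0^\pm(x)=\pm x^2$, we obtain $F_\pm$ of norm one on $\T^{n_\pm}$ with
\begin{align*}
|\ell|^2&\geq n_-(c_0^2J^2-C_1J)\ \text{ on }\operatorname{spec}F_-,&\|\Delta F_-\|_p&\leq n_-(\lambda J+1),\\
|\ell|^2&\leq n_+C_1J\ \text{ on }\operatorname{spec}F_+,&\|\Delta F_+\|_p&\geq n_+(l^2-1).
\end{align*}
Letting $J\to\infty$ proves the theorem.\hfill$\Box$

\subsection{Proof of Theorem~\ref{main}}

Sufficiency is contained in Theorems~\ref{heat} and~\ref{bern}. For necessity we first transfer the inequalities to the torus. Let $F:\T^n\to X$ be a trigonometric polynomial. For a frequency $\ell\neq0$ and $\theta=r^2|\ell|^2$,
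$$e^{ir\ell\cdot x}=e^{-\theta/2}\sum_{j\geq0}\frac{(i\sqrt\theta)^j}{j!}H_j(\ell\cdot x/|\ell|).$$
Hypercontractivity gives $\|H_j\|_p\leq p^{j/2}\sqrt{j!}$, so the $j$-th term has norm at most $e^{-\theta/2}(ep\theta/j)^{j/2}$. Hence there is $\eta=\eta(p)>0$ such that the terms with $j\notin[\eta\theta,\theta/\eta]$ have total norm $o(1)$ as $r\to\infty$, even after applying $L$. Deleting these terms from $F(rx)$ leaves a polynomial $f_r$. We have
$$L(F(r\,\cdot))=r^2(\Delta F)(r\,\cdot)+O(r|x|),$$
and $r\mathbf x$ becomes uniformly distributed modulo $2\pi$. Thus $\|f_r\|_p\to\|F\|_p$ and $r^{-2}\|Lf_r\|_p\to\|\Delta F\|_p$. Whenever the respective constant is finite, it follows that
\begin{equation}\label{transfer}
\begin{split}
\eta\min_{\operatorname{spec}F}|\ell|^2\,\|F\|_p&\leq T(p,X)\|\Delta F\|_p,\\
\eta\|\Delta F\|_p&\leq B(p,X)\max_{\operatorname{spec}F}|\ell|^2\,\|F\|_p.
\end{split}
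\end{equation}

Put $q_0=p$ and $q_{k+1}=2$. If \eqref{order} fails, then $q_i<q_{i+1}$ for some $0\leq i\leq k$. We claim that each inequality in \eqref{transfer} implies the same inequality in the space $Y=L^{q_i}(\T^n;\ell_{q_{i+1}})$. For $i=0$ this is clear, because $X$ contains $\ell_{q_1}$. For $i\geq1$, the space $Y$ is finitely representable in $X$. When $i=k$ this uses the Gaussian embedding of $\ell_2$ in $L^{q_k}$. We may therefore apply \eqref{transfer} to the $Y$-valued trigonometric polynomial $x\mapsto F(x+\cdot)$. This function and its Laplacian have the constant norms $\|F\|_Y$ and $\|\Delta F\|_Y$, which proves the claim. By Theorem~\ref{torus}, both $T(p,X)$ and $B(p,X)$ are infinite.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ber} B.~Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009), 531--560.

\bibitem{BL} B.~Berndtsson and L.~Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan 68 (2016), 1461--1472.

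\bibitem{BP} B.~Berndtsson and M.~P\u aun, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem{CCLZ} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang, \emph{Sharp Gaussian divergence and Bernstein--Markov inequalities}, arXiv:2609.32851.

\bibitem{Cor} B.~Cortooms, \emph{Almost linear heat smoothing on the Hamming cube for exponents at least two}, preprint (2026), as cited in \cite{HI}.

\bibitem{Dem} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem{DH} B.~K.~Driver and B.~C.~Hall, \emph{Yang--Mills theory and the Segal--Bargmann transform}, Comm. Math. Phys. 201 (1999), 249--290.

\bibitem{EI1} A.~Eskenazis and P.~Ivanisvili, \emph{Dimension independent Bernstein--Markov inequalities in Gauss space}, J. Approx. Theory 253 (2020), 105377.

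\bibitem{EI2} A.~Eskenazis and P.~Ivanisvili, \emph{Polynomial inequalities on the Hamming cube}, Probab. Theory Related Fields 178 (2020), 235--287.

\bibitem{EI3} A.~Eskenazis and P.~Ivanisvili, \emph{Sharp growth of the Ornstein--Uhlenbeck operator on Gaussian tail spaces}, Israel J. Math. 253 (2023), 469--485.

\bibitem{HI} S.~Heilman and P.~Ivanisvili, \emph{A counterexample to Mendel--Naor heat smoothing for $1<p<2$}, arXiv:2612.36345.

\bibitem{HMO} S.~Heilman, E.~Mossel and K.~Oleszkiewicz, \emph{Strong contraction and influences in tail spaces}, Trans. Amer. Math. Soc. 369 (2017), 4843--4863.

\bibitem{Iva} P.~Ivanisvili (curator), \emph{A covariance proof of Gaussian Markov--Bernstein inequalities for $p\geq2$}, research note (2026), as cited in \cite{HI}.

\bibitem{Jan} S.~Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. 151 (1997), 270--280.

\bibitem{Kos} E.~Kosov, \emph{Dimension-free Markov--Bernstein inequalities for product measures}, arXiv:2606.13575.

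\bibitem{MN} M.~Mendel and A.~Naor, \emph{Nonlinear spectral calculus and super-expanders}, Publ. Math. Inst. Hautes \'Etudes Sci. 119 (2014), 1--95.

\bibitem{Pis} G.~Pisier, \emph{Riesz transforms: a simpler analytic proof of P.~A.~Meyer's inequality}, S\'eminaire de Probabilit\'es XXII, Lecture Notes in Math. 1321, Springer, 1988, 485--501.

\bibitem{Siu} Y.-T.~Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980), 73--111.

\end{thebibliography}

\end{document}
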